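\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\caln}{\mathcal{N}}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\title[Blowing up a center of symmetry]{Total coordinate rings of surfaces blown up at a center of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

To Weil divisors $D_1,\ldots,D_r$ on a normal projective variety $X$ one attaches the ring
\[
R(X;D_1,\ldots,D_r)=\bigoplus_{n_1,\ldots,n_r\in\Z}
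H^0\Bigl(X,\calo_X\Bigl(\sum_i n_iD_i\Bigr)\Bigr)t_1^{n_1}\cdots t_r^{n_r}.
\]
When the $D_i$ form a basis of $\cl(X)$, this is the total coordinate ring, which Elizondo, Kurano and Watanabe \cite{EKW} proved to be factorial. Their motivation is the classical problem of counting the divisors with assigned multiple points, and for that problem the question is whether the ring is Noetherian.

The question is already difficult for the blow up of a toric surface at one general point. For weighted projective planes, Cutkosky \cite{Cut} proved finite generation when the anticanonical divisor of the blow up is big. Without such a hypothesis it can fail, by Goto, Nishida and Watanabe \cite{GNW}. More counterexamples, on these and other toric surfaces, are given in \cite{GK} and \cite{CLTU}.

In this paper we show that it never fails in the presence of a central symmetry. We need no positivity of the anticanonical divisor and no restriction on the singularities or on the field.

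Let $k$ be a field, let $M$ and $N$ be dual lattices of rank two, and let $T$ be the torus with character group $M$. Let $\Sigma$ be a complete fan in $N_\R$ such that $-\Sigma=\Sigma$, and let $S$ be its toric surface. We denote by $X$ the blow up of $S$ at the unit element $e\in T$, by $E$ the exceptional curve, and by $\Delta_v$ the boundary curve of a ray with primitive generator $v$. For any primitive $v\in N$, let $B_v\subset X$ be the strict transform of the closure of the corresponding one-parameter subgroup. The inversion of $T$ extends to an involution $\iota$ of $X$. We call a divisor \emph{symmetric} if its class in $\cl(X)_\Q$ is fixed by $\iota$.

Our main result is as follows.

\begin{Theorem}\label{main}
Let $X$ be as above.
\begin{enumerate}
\item For any symmetric Weil divisors $D_1,\ldots,D_r$, the ring $R(X;D_1,\ldots,D_r)$ is finitely generated over $k$.
\item The cone of effective symmetric classes is generated by $E$, the divisors $\Delta_v+\Delta_{-v}$, and the curves $B_v$ for which $v$ spans a ray of the minimal resolution of $S$. Every nef symmetric divisor is semi-ample.
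\item If $\Sigma$ has four rays, then every divisor is symmetric. Thus the blow up of the toric surface of any parallelogram at a general point is a Mori dream space.
\end{enumerate}
\end{Theorem}

For a polygon $P\subset M_\R$, the \emph{lattice width} $w(P)$ is the least length of an interval $\langle P,v\rangle$ with $0\ne v\in N$. Let $V(P,m)$ be the space of Laurent polynomials with exponents in $P$ that vanish to order at least $m$ at $e$.

\begin{Corollary}\label{cor}
Let $P$ be a centrally symmetric convex polygon with rational vertices, and let $L_P$ be the corresponding ample $\Q$-divisor on its toric surface.
\begin{enumerate}
\item The symbolic Rees ring $\bigoplus_{n,m\geq0}V(nP,m)$ is Noetherian.
\item The Seshadri constant of $L_P$ at $e$ is equal to $w(P)$.
\item Assume that $k$ has characteristic zero and that $P$ is a lattice polygon. Then
\[
\dim V(P,m)=\#(P\cap M)-\binom{m+1}{2}
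\]
for $0\leq m\leq w(P)-1$. This equality fails for $m\geq w(P)+2$.
\end{enumerate}
\end{Corollary}

For arbitrary polygons the lattice width is only an upper bound for the Seshadri constant; see Ito \cite{Ito} and Ambro and Ito \cite{AI} for estimates.

The method also applies when $T$ is replaced by an extension of an elliptic curve by $\mathbb{G}_m$. The ring is then not Noetherian, but the nef cone can still be written down. Let $C$ be a complex elliptic curve and let $\eta\in\Pic^0(C)$ have infinite order. On $S=\Pp(\calo_C\oplus\eta)$, let $f$ be the numerical class of a fiber, and let $\sigma$ be the common numerical class of the two disjoint sections $\sigma_0$ and $\sigma_\infty$. Thus $\sigma^2=f^2=0$ and $\sigma\cdot f=1$.

\begin{Theorem}\label{ell}
Let $X$ be the blow up of $\Pp(\calo_C\oplus\eta)$ at a point $e$ outside $\sigma_0\cup\sigma_\infty$, with exceptional curve $E$.
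\begin{enumerate}
\item For every odd $c\geq1$ there is an irreducible curve $\Gamma_c$ of class $\frac{c^2-1}{2}\sigma+f-cE$. It has self-intersection $-1$ and arithmetic genus $(c-1)/2$.
\item The nef cone of $X$ is generated by $\sigma$ and the classes $2n^2\sigma+f-2nE$ with $n\in\Z_{\geq0}$.
\item For $a,b>0$, the Seshadri constant of $a\sigma+bf$ at $e$ is
\[
\min_{c\geq1\ \mathrm{odd}}\ \frac{2a+(c^2-1)b}{2c}.
\]
\end{enumerate}
\end{Theorem}

In particular, the Seshadri constants of the integral divisors in Corollary~\ref{cor} and Theorem~\ref{ell} are rational. This contrasts with the irrational Seshadri constants at very general points found by Laface and Ugaglia \cite{LU} and by Rollenske \cite{Rol}.

We should explain where the method comes from. Steffens \cite{Ste} and Bauer and Szemberg (appendix to \cite{Bau}) used even theta functions to produce very singular curves on abelian surfaces. Treibich and Verdier \cite{TV} studied hyperelliptic curves on an indecomposable elliptic ruled surface through its quotient by an involution, and the curves $\Gamma_c$ are analogues of theirs. An elliptic curve of negative square on a one-point blow up of an elliptic ruled surface occurs in the work of Cascini and Panov \cite{CP}. Partial results on Seshadri constants of elliptic ruled surfaces are due to Fuentes Garc\'{\i}a \cite{FG}. Our point is that the ramification of the quotient map cancels the contribution of $E$ to the canonical divisor. In the toric case the quotient therefore has big anticanonical divisor even when $X$ does not.

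The symmetry is essential. Our results do not decide finite generation for weighted projective planes, nor do they settle the interpolation problem for general points of $\Pp^2$.

Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~2, and Theorem~\ref{ell} in Section~3. The last section contains examples.

\section{The quotient by the inversion}

We begin with a construction used for both theorems. Let $S$ be a smooth complex projective surface containing a commutative algebraic group $G$ as a dense open subset. Assume that $\partial=S\setminus G$ is a reduced anticanonical divisor, and that the inversion extends to an involution $\iota$ of $S$ without fixed points on $\partial$. Let $Z$ be the blow up of $S$ at the points of order at most two in $G$. We denote its exceptional curves by $E_i$, with $E_0$ lying over the unit element, and we regard $\partial$ also as a divisor on $Z$. Put
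\[
q:Z\longrightarrow Y=Z/\iota,\qquad D=q(\partial),\qquad F_i=q(E_i).
\]

\begin{Lemma}\label{quot}
The surface $Y$ is smooth, $q^*D=\partial$, and $K_Y\equiv-D$. If $\Gamma\subset Y$ is an irreducible curve with $\Gamma^2<0$ and $D\cdot\Gamma>0$, then $\Gamma^2=-1$ and $D\cdot\Gamma=1$.
\end{Lemma}

\begin{proof}
The differential of $\iota$ at each fixed point of $S$ is $-1$. Hence the fixed locus on $Z$ is $\bigcup E_i$, the surface $Y$ is smooth, and $q$ is \'etale along $\partial$. We have
\[
q^*K_Y+\sum E_i\sim K_Z\sim-\partial+\sum E_i ,
\]
which gives $K_Y\equiv-D$. The last assertion follows from the adjunction inequality $\Gamma^2-D\cdot\Gamma\geq-2$.
\end{proof}

We shall use the following known results.

\begin{itemize}
\item[(A)] A smooth complex projective rational surface with big anticanonical divisor has a finitely generated total coordinate ring (Testa, V\'arilly-Alvarado and Velasco \cite{TVV}). Consequently its nef divisors are semi-ample and its effective cone is rational polyhedral \cite{HK}. If the Picard number is at least three, that cone is generated by curves of negative self-intersection.
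\item[(B)] A nef and big line bundle on a projective surface over $\overline{\mathbb{F}}_p$ is semi-ample (Artin; see Keel \cite[Corollary 0.3]{Keel}).
\item[(C)] If $L_1,\ldots,L_s$ are semi-ample divisors on a projective variety, then $\bigoplus_{n_i\geq0}H^0(\sum n_iL_i)$ is finitely generated (Zariski; see \cite[Lemma 2.8]{HK}).
\item[(D)] Let $Y$ be a smooth projective rational surface with $|-K_Y|\ne\emptyset$. If $A$ is nef and $-K_Y\cdot A>0$, then $H^1(Y,A)=0$ (Harbourne \cite[Theorem III.1]{Har}).
\end{itemize}

We also need an elementary remark. Let $R$ be a $\Z^r$-graded domain contained in a finitely generated field over $k$. Suppose that its Veronese subring $R'$ for a subgroup of finite index is finitely generated. Then $R$ is integral over $R'$ and lies in a finite extension of the fraction field of $R'$. Hence $R$ is a finite $R'$-module.

\medskip

We now prove Theorem~\ref{main}.

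\medskip\noindent
\emph{Step 1. Reductions.}
Every divisor on $X$ is linearly equivalent to a combination of $E$ and the $\Delta_v$, and these curves are defined over the prime field. By flat base change, assertions (1) and (2) depend only on the characteristic. We may thus take $k=\C$ or $k=\overline{\mathbb{F}}_p$.

The fan of the minimal resolution of $S$ is again stable under $-1$. A multiple of a symmetric divisor on $X$ is Cartier. Its pull-back to the resolution is symmetric and has the same sections. By the remark above, it suffices to prove (1) and (2) when $S$ is smooth, and we assume this in Steps 2--4.

Let $\Lambda\subset\Pic(X)$ be the lattice of symmetric classes. Let $\calc\subset\Lambda_\R$ be the cone generated by $E$, $\Delta_v+\Delta_{-v}$ and $B_v$, where $v$ runs over the rays of $\Sigma$. Let $\caln\subset\Lambda_\R$ be its dual with respect to the intersection form, which is nondegenerate on $\Lambda$. Both cones are rational polyhedral. Since $X$, $\iota$ and these curves come from smooth schemes over $\Z$, the data $\Lambda$, $\calc$, $\caln$ do not depend on $k$.

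\medskip\noindent
\emph{Step 2. Proof of \textup{(2)} over $\C$.}
Apply Lemma~\ref{quot} with $G=T$. If $x,y$ are coordinates on $T$, then $\iota$ changes the signs of $a=(x-1)/(x+1)$ and $b=(y-1)/(y+1)$. Hence $Y$ has function field $\C(a^2,b/a)$ and is rational. The toric boundary supports an ample divisor on $S$, so $\partial$ is big on $Z$. It follows that $-K_Y$ is big. The four disjoint curves $F_i$ show that the Picard number of $Y$ is at least five. Thus (A) applies to $Y$.

Let $\Gamma\subset Y$ be an irreducible curve of negative self-intersection, different from the $F_i$ and from the components of $D$. Every component of $q^*\Gamma$ meets $\partial$, because $T$ is affine. By Lemma~\ref{quot} we have $\partial\cdot q^*\Gamma=2$. As $\iota$ acts freely on $\partial$, the curve $q^*\Gamma$ meets $\partial$ transversally in two smooth points, one on some $\Delta_v$ and the other on $\Delta_{-v}$.

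Each component $\Gamma'$ of $q^*\Gamma$ satisfies $\sum_w(\Gamma'\cdot\Delta_w)\,w=0$ in $N$, since divisors of characters have degree zero on it. So $\Gamma'$ contains both points, and $q^*\Gamma$ is irreducible. Let $u\in M$ be primitive with $\langle u,v\rangle=0$. The character $\chi^u$ has no zero or pole on $q^*\Gamma$, so it is constant there. By invariance under $\iota$, the constant is $\pm1$. We have shown that
\begin{equation}\label{coset}
q^*\Gamma\ \text{ is the strict transform of }\ \{\chi^u=1\}\ \text{ or of }\ \{\chi^u=-1\}.
\end{equation}
The image of this curve in $X$ has class $B_v$ or $B_v+E$. For the remaining negative curves $\Gamma$ of $Y$, the push-forward of $q^*\Gamma$ to $X$ is $0$, $2E$ or $\Delta_v+\Delta_{-v}$. In every case it lies in $\calc$.

Let $L\in\Lambda$. Its pull-back to $Z$ is $\Q$-linearly equivalent to $q^*A$, where $A$ is half of its push-forward to $Y$. If $L$ is effective, then so is $A$. By (A), the class $A$ is then a non-negative combination of negative curves, and hence $L\in\calc$. If $L$ is nef, then $A$ is nef, so $A$ and $L$ are semi-ample. This proves (2) over $\C$.

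For any curve $\Gamma\subset X$ we now have $\Gamma+\iota(\Gamma)\in\calc$. Therefore $\caln$ is the cone of nef symmetric classes. Such a class is a limit of ample symmetric classes, and we obtain
\begin{equation}\label{incl}
\caln\subset\calc .
\end{equation}

\medskip\noindent
\emph{Step 3. Proof of \textup{(2)} over $\overline{\mathbb{F}}_p$.}
We allow $p=2$. Let $L\in\caln$. By \eqref{incl}, it is a non-negative combination of the irreducible curves $E$, $\Delta_v$, $B_v$. It has non-negative degree on each of them, since $L\cdot\Delta_v=L\cdot\Delta_{-v}$. Hence $L$ is nef. So $\caln$ is again the cone of nef symmetric classes, and by duality every effective symmetric class lies in $\calc$.

Let $0\ne L\in\caln\cap\Lambda$. If $L^2>0$, then $L$ is semi-ample by (B). Suppose $L^2=0$. By Step 2 and semicontinuity, $h^0(nL)\geq2$ for some $n>0$. Let $L'\ne0$ be the moving part of $|nL|$. Then $L'$ is nef and $0\leq L\cdot L'\leq nL^2=0$. By the Hodge index theorem, $L'$ is a positive rational multiple of $L$ in $\Pic(X)_\Q$. In particular $L'^2=0$, so $|L'|$ has no base point, and $L$ is semi-ample.

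\medskip\noindent
\emph{Step 4. Proof of \textup{(1)}.}
Choose divisors representing a basis of $\Lambda$, and form the ring $R_\Lambda=\bigoplus_{L\in\Lambda}H^0(X,L)$. The monoid $\caln\cap\Lambda$ is generated by finitely many semi-ample classes. By (C), the subring $R_\caln$ with degrees in this monoid is finitely generated.

Let $L\in\Lambda\setminus\caln$. Then $L\cdot\Theta<0$ for one of the divisors $\Theta=E$, $B_v$, $\Delta_v+\Delta_{-v}$. By symmetry, $L$ is negative on every component of $\Theta$. So every section of $L$ is divisible by the section defining $\Theta$. By induction on the degree with respect to an ample divisor, $R_\Lambda$ is generated over $R_\caln$ by these finitely many sections.

Now let $D_1,\ldots,D_r$ be symmetric. Give $t_i$ the degree $-D_i\in\Lambda$. Then $R(X;D_1,\ldots,D_r)$ is isomorphic to the part of degree zero of the finitely generated $\Lambda$-graded algebra $R_\Lambda[t_1^{\pm1},\ldots,t_r^{\pm1}]$. It is finitely generated by Gordan's lemma.

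\medskip\noindent
\emph{Step 5. Proof of \textup{(3)}.}
Let the rays be spanned by $\pm v$ and $\pm w$. The divisor of a nontrivial character orthogonal to $w$ is a nonzero multiple of $\Delta_v-\Delta_{-v}$. The same holds with $v$ and $w$ exchanged. Hence $\iota$ acts trivially on $\cl(X)_\Q$, and (1) applies to a basis of this space. Theorem~\ref{main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor}]
The normal fan of $P$ is stable under $-1$. The divisor $L_P$ is symmetric because $-P$ is a translate of $P$.

(1) Choose $a>0$ such that $aP$ is a lattice polygon. The ring $\bigoplus_{n,m\geq0}V(naP,m)$ is the part of $R(X;aL_P,-E)$ with non-negative degrees, so it is finitely generated. We conclude by the remark on Veronese subrings.

(2) For every primitive $v$ we have $E\cdot B_v=1$, and $L_P\cdot B_v$ is the length of $\langle P,v\rangle$. So $L_P-mE$ is not nef for $m>w(P)$. For $0\leq m\leq w(P)$ it is non-negative on all generators in Theorem~\ref{main}(2). It is then non-negative on $\Gamma+\iota(\Gamma)$ for every curve $\Gamma$, and hence nef.

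(3) We may take $k=\C$ and replace $S$ by its minimal resolution. If $u_0\in M$ is twice the center of $P$, then $\chi^u\mapsto\chi^{u_0-u}$ lifts $\iota$ to the line bundle $\mathcal{L}=\calo_Z(L_P-mE_0)$. Write $q_*\mathcal{L}=A_+\oplus A_-$ for the decomposition into eigensheaves, and let $A$ be either of these two line bundles. The natural map $q^*A\to\mathcal{L}$ is an isomorphism off the $E_i$, and vanishes to order at most one along each $E_i$. Thus
\[
q^*A\sim L_P-\sum a_iE_i,\qquad a_0\in\{m,m+1\},\quad a_i\in\{0,1\}\ \ (i\ne0).
\]
The degree of $A$ on the $F_i$ and on the components of $D$ is non-negative. Any other negative curve $\Gamma$ is as in \eqref{coset}, and such a coset contains exactly two points of order at most two. For $m\leq w(P)-1$ we get
\[
2A\cdot\Gamma=q^*A\cdot q^*\Gamma\geq w(P)-(m+1)-1\geq-1 .
\]
Since $A\cdot\Gamma$ is an integer, it is non-negative. By (A), the bundle $A$ is nef.

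The invariant form $dx\wedge dy/xy$ descends to $Y$ and has divisor $-D$ there. Moreover $2A\cdot D=L_P\cdot\partial>0$. So (D) gives $H^1(Y,A_\pm)=0$, and hence $H^1(Z,\mathcal{L})=0$. The point of multiplicity $m$ therefore imposes independent conditions, which is the stated equality.

For the last assertion, choose $v$ computing the width. The restrictions of our Laurent polynomials to the corresponding one-parameter subgroup span a space of dimension at most $w(P)+1$. They cannot surject onto a subscheme of length $m\geq w(P)+2$ of that curve, so the conditions are dependent.
\end{proof}

\section{Elliptic ruled surfaces}

In this section we prove Theorem~\ref{ell}.

Let $S=\Pp(\calo_C\oplus\eta)$ and $\partial=\sigma_0+\sigma_\infty$. Take the image $o$ of $e$ as the origin of $C$. By the Weil--Barsotti theorem, $G=S\setminus\partial$ is a commutative group with unit element $e$, an extension of $C$ by $\mathbb{G}_m$. The divisor $\partial$ is anticanonical. The inversion extends to $S$ and interchanges $\sigma_0$ and $\sigma_\infty$. So Lemma~\ref{quot} applies. Note that $\iota$ fixes the numerical classes $\sigma$, $f$ and $E$.

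The group $G$ contains no complete curve. Indeed, such a curve would be a finite cover of $C$ on which $\eta$ becomes trivial, and taking norms would show that $\eta$ has finite order. Consequently $\sigma_0$ and $\sigma_\infty$ are the only irreducible curves on $S$ on which $\sigma$ has degree zero.

(1) Let $c$ be odd, put $h=(c^2-1)/4$, and let $f_o$ be the fiber over $o$. Regard $W=H^0(S,h\partial+f_o)$ as a space of rational functions. Its decomposition under $\mathbb{G}_m$ is
\[
W=\bigoplus_{j=-h}^{h}W_j,\qquad W_j\cong H^0\bigl(C,\calo_C(o)\otimes\eta^{j}\bigr).
\]
Each $W_j$ has dimension one, and $W_0$ consists of the constants. The involution exchanges $W_j$ and $W_{-j}$. So the space $W^+$ of even functions in $W$ has dimension $h+1$.

Choose local coordinates $z,z'$ at $e$ on which $\iota$ acts by $-1$, with $f_o=\{z=0\}$. For $\varphi\in W^+$, the germ $z\varphi$ is regular and odd. To make it vanish to order $c$, we need only kill its terms of degrees $1,3,\ldots,c-2$. These are
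\[
2+4+\cdots+(c-1)=h
\]
linear conditions. Hence some member of $|h\partial+f_o|$ has multiplicity at least $c$ at $e$.

This divisor has degree one on $\sigma$. It is therefore the sum of one irreducible curve and of multiples of $\sigma_0$ and $\sigma_\infty$. The strict transform $\Gamma_c\subset X$ of that curve has class $a'\sigma+f-c'E$, with $a'\leq2h$ and $c'\geq c$. Its self-intersection $2a'-c'^2$ is $-1$ if $(a',c')=(2h,c)$, and is at most $-3$ otherwise.

Being negative, $\Gamma_c$ is the only irreducible curve in its numerical class, so it is stable under $\iota$. Its strict transform on $Z$ is thus $q^*\Gamma$ for an irreducible curve $\Gamma\subset Y$, with $2\Gamma^2\leq\Gamma_c^2$ and $D\cdot\Gamma=1$. Lemma~\ref{quot} gives $\Gamma^2=-1$, so $\Gamma_c^2\geq-2$. We conclude that $(a',c')=(2h,c)$. Finally $K_X\cdot\Gamma_c=c-2$, which gives the genus.

(2) Put $\Phi_n=2n^2\sigma+f-2nE$. A direct computation shows that
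\[
\Phi_n\cdot\Gamma_c=\frac{(c-2n)^2-1}{2},\qquad
2\Phi_n\equiv\Gamma_{2n-1}+\Gamma_{2n+1}\quad(n\geq1).
\]
For $n\geq1$, the class $\Phi_n$ has degree zero on both curves on the right, so it is nef. The classes $\Phi_0=f$ and $\sigma$ are nef as well.

Conversely, let $L=a\sigma+bf-mE$ be non-negative on $\sigma_0$, on $E$ and on all $\Gamma_c$. Then $b\geq0$ and $m\geq0$. If $b=0$, then $a\geq cm$ for all odd $c$, so $L$ is a non-negative multiple of $\sigma$. Otherwise we may assume $b=1$. Choose $n\geq0$ with $2n\leq m\leq2n+2$, and write
\[
L=(1-t)\Phi_n+t\Phi_{n+1}+s\sigma,\qquad 0\leq t\leq1 .
\]
Then $s=L\cdot\Gamma_{2n+1}\geq0$, as required.

(3) By the proof of (2), for $m\geq0$ the class $a\sigma+bf-mE$ is nef if and only if $a+b(c^2-1)/2\geq cm$ for every odd $c\geq1$. This finishes the proof of Theorem~\ref{ell}.

\section{Some examples}

The first example shows that Theorem~\ref{main} applies to surfaces whose anticanonical divisor is not even pseudo-effective.

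\begin{Example}
Let $n\geq3$, and let $P$ be the parallelogram with vertices $\pm(n,0)$ and $\pm(1,n)$. Its width in the direction $(a,b)$ is $2\max\{|a|n,\,|a+bn|\}$, so $w(P)=2n$. Its area is $2n^2$. Hence $L=L_P-2nE$ is nef with $L^2=0$. The four edges of $P$ are primitive, so
\[
K_X\cdot L=2n-4>0 .
\]
Thus $-K_X$ is not pseudo-effective. Nevertheless, over every field, $X$ is a Mori dream space and a multiple of $L$ defines a fibration over $\Pp^1$.
\end{Example}

Next we show that the divisors in Theorem~\ref{main}(1) must be assumed symmetric.

\begin{Example}
Let $v_1,v_2,v_3$ span the rays of the weighted projective plane $\Pp(25,72,29)$, and let $\Sigma$ be the fan with rays $\pm v_1,\pm v_2,\pm v_3$. Then $X$ maps birationally onto the blow up $X'$ of that plane at $e$. A Veronese subring of the total coordinate ring of $X'$ therefore has the form $R(X;D_1,D_2)$. In characteristic zero it is not Noetherian, by \cite{GNW} (see the last example of \cite{EKW}). So $X$ is not a Mori dream space, although all of its symmetric rings are finitely generated.
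\end{Example}

Corollary~\ref{cor}(3) has a dual formulation in terms of lattice points.

\begin{Example}
In characteristic zero, $\sum c_u\chi^u$ vanishes to order $m$ at $e$ if and only if $\sum c_u\,g(u)=0$ for all polynomials $g$ of degree less than $m$. These conditions are independent exactly when no nonzero such $g$ vanishes on $P\cap M$. So if $P$ is a centrally symmetric lattice polygon, the least degree of a plane curve through all of its lattice points lies between $w(P)-1$ and $w(P)+1$.

For instance, for a positive integer $n$, the convex hull of the lattice points of the disc $x^2+y^2\leq n^2$ has width $2n$. Every curve through these points has degree at least $2n-1$, and a union of $2n$ lines contains them.
\end{Example}

We end with the elliptic counterpart of Theorem~\ref{main}(1), where finite generation fails.

\begin{Example}
With the notation of Section~3, consider $R=R(X;\sigma_0+\sigma_\infty,f_o,E)$. The section defining $\Gamma_c$ spans the component of $R$ of degree $\bigl((c^2-1)/4,\,1,\,-c\bigr)$. Since $\Gamma_c$ is irreducible, this section is not a product of two homogeneous elements of nonzero degree. Hence $R$ needs a generator in each of these degrees, and is not finitely generated.
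\end{Example}

\end{document}
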